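\documentclass[11pt]{article}
\usepackage[top=1in, left=1.20in, bottom=1in, right=1.20in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\title{Triangle-free graphs whose odd holes all have the same large length are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $\ell\geq2$, let $\cO_\ell$ be the family of triangle-free graphs in which every odd hole has length $2\ell+1$. Its members of girth $2\ell+1$ are known to be $3$-colorable. Chen conjectured that the girth condition is unnecessary, although the Gr\"otzsch graph shows that this fails for $\ell=2$. We prove the conjecture for all $\ell\geq12$. More strongly, every graph in $\cO_\ell$ has a homomorphism to the cycle of length $2r+1$ when $\ell\geq6r+6$, and this linear dependence is best possible up to a constant factor. We also prove that a graph with at most $k$ lengths of odd holes and with odd girth at least $400k^3$ is $3$-colorable.
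\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em hole} is an induced cycle with at least four vertices, and it is {\em odd} if its length is odd. The {\em girth} and the {\em odd girth} of a graph are the lengths of a shortest cycle and of a shortest odd cycle. A {\em homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges. We write $C_m$ for the cycle of length $m$. A graph with a homomorphism to an odd cycle is $3$-colorable, and the longer the cycle, the stronger this property is.

For $\ell\geq2$, let $\cG_\ell$ be the family of graphs of girth $2\ell+1$ with no longer odd hole. Xu, Yu and Zha \cite{XYZ} showed that graphs in $\cG_2$ are $4$-colorable. Wu, Xu and Xu \cite{WXX1} extended this to every $\cG_\ell$ and conjectured that three colors suffice. Chen and Zhou \cite{CZ} proved that for $\ell\geq5$ no $4$-vertex-critical graph in $\cG_\ell$ has an odd $K_4$-subdivision, and Chen \cite{Chen} used this to prove the conjecture for $\ell\geq5$. The cases $\ell=2,3,4$ are due to Chudnovsky and Seymour \cite{CS}, Wu, Xu and Xu \cite{WXX2}, and Wang and Wu \cite{WW}, respectively. Chen then proposed two extensions.

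\begin{conjecture}[\cite{Chen}]\label{conj1}
Every triangle-free graph whose odd holes all have the same length is $3$-colorable.
\end{conjecture}

\begin{conjecture}[\cite{Chen}]\label{conj2}
For $\ell\geq2$, every graph of girth $2\ell+1$ whose odd holes have $k$ different lengths is $(k+2)$-colorable.
\end{conjecture}

Let $\cO_\ell$ be the family of triangle-free graphs in which every odd hole has length $2\ell+1$. It contains $\cG_\ell$, but its members may have even holes of every length, including four. Chudnovsky, Scott and Seymour \cite{CSS} noted that the Gr\"otzsch graph is in $\cO_2$, so Conjecture \ref{conj1} needs the assumption $\ell\geq3$. Their results give $\chi(G)\leq(\ell+1)4^{\ell-1}$ for $G\in\cO_\ell$ and $\ell\geq3$. The best bound we know of for $\ell\geq4$ is $\chi(G)\leq12\ell+8$, which follows from a theorem of Ran Chen and Xu \cite{CX}. Our main result gives the optimal bound for all $\ell\geq12$.

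\begin{theorem}\label{main}
Let $r\geq1$ and $\ell\geq6r+6$ be integers. Every graph in $\cO_\ell$ has a homomorphism to $C_{2r+1}$. In particular, every graph in $\bigcup_{\ell\geq12}\cO_\ell$ is $3$-colorable.
\end{theorem}

For $r\geq2$ the conclusion is stronger than $3$-colorability, and it appears to be new even for $\cG_\ell$. An odd $K_4$-subdivision shows that it can fail for $r=(2\ell+1)/3$; see the end of Section \ref{sec3}. The same proof gives the following.

\begin{theorem}\label{four}
Every graph in $\bigcup_{\ell\geq8}\cO_\ell$ is $4$-colorable.
\end{theorem}

We can also allow several lengths of odd holes.

\begin{theorem}\label{several}
Let $k,r\geq1$ be integers. If a graph $G$ has odd girth at least $200k^2(k+r)$ and its odd holes have at most $k$ different lengths, then $G$ has a homomorphism to $C_{2r+1}$.
\end{theorem}

Hence, for each fixed $k$, Conjecture \ref{conj2} holds for all large $\ell$, with three colors instead of $k+2$ and with odd girth instead of girth. We do not settle Conjecture \ref{conj1} for $3\leq\ell\leq11$, or Conjecture \ref{conj2} when $\ell$ is small compared with $k$.

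The proofs use none of the theorems above. We study the distance levels from a vertex, as in \cite{CSS,CX,WXX1,XYZ}. For graphs in $\cG_\ell$, a single level was shown to be bipartite in \cite{WXX1,XYZ}. Here we show that several consecutive levels together are bipartite, which saves the fourth color.

\section{Preliminaries}

For a subgraph $H$ of $G$, let $|H|$ be its number of edges, let $N(H)$ be the set of vertices outside $H$ with a neighbor in $H$, and let $N[H]:=N(H)\cup V(H)$. For a path $P$, we write $P^*$ for its set of internal vertices and $P(u,u')$ for its subpath between $u$ and $u'$. Distance in $H$ is denoted by $d_H$. An {\em arc} of a cycle is a path contained in it.

Let $G$ be connected, with a fixed {\em root} $v$. The {\em level} of a vertex $u$ is $\rho(u):=d_G(v,u)$. Let $G[a,b]$ be the subgraph induced by the vertices $u$ with $a\leq\rho(u)\leq b$. A path is {\em descending} if the level drops by one at each step. We call $u'\neq u$ an {\em ancestor} of $u$ if some descending path goes from $u$ to $u'$.

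\begin{lemma}\label{color}
Let $r\geq1$ and let $G$ be a connected rooted graph. If $G[a,a+2r]$ is bipartite for every integer $a$, then $G$ has a homomorphism to $C_{2r+1}$.
\end{lemma}
\begin{proof}
Set $m:=2r+1$, $W_j:=G[jm-r,jm+r]$ and $Z_j:=G[jm+1,jm+2r]$. The graphs $W_j$ partition $V(G)$, and the graphs $Z_j$ partition the set of vertices whose level is not divisible by $m$. Let $\alpha$ and $\beta$ be $\{0,1\}$-valued maps that properly color each $W_j$ and each $Z_j$, respectively. For $u\in V(W_j)$, set
\[
s(u):=\begin{cases}
0 & \text{if } \rho(u)=jm,\\
|\rho(u)-jm| & \text{if } \rho(u)\neq jm \text{ and } \alpha(u)=\beta(u),\\
-|\rho(u)-jm| & \text{otherwise.}
\end{cases}
\]
Let $f(u)$ be the member of $\{s(u),s(u)+1\}$ with the same parity as $\alpha(u)$. It suffices to show that $f(u)-f(u')\equiv\pm1\pmod m$ for every edge $uu'$. If $s(u)$ and $s(u')$ are both nonzero, then $u$ and $u'$ lie in the same $Z_j$, so $\beta(u)\neq\beta(u')$.

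Assume that $\alpha(u)\neq\alpha(u')$. Then $s(u)$ and $s(u')$ do not have opposite signs, so they differ by at most one. Thus $f(u)-f(u')$ is odd and has absolute value at most two, so it equals $\pm1$.

Assume that $\alpha(u)=\alpha(u')$. Then $u$ and $u'$ lie in different graphs $W_j$, so $\{s(u),s(u')\}=\{r,-r\}$. Hence $f(u)-f(u')=\pm2r\equiv\mp1\pmod m$.
\end{proof}

Let $C$ be an odd hole of a triangle-free graph $G$, and let $x\in N(C)$. If $x$ has exactly one neighbor in $C$, let $t(x)$ be that neighbor and set $h(x):=1$. If $x$ has exactly two neighbors in $C$ and they have a common neighbor in $C$, let $t(x)$ be that common neighbor and set $h(x):=0$. In these two cases we say that $x$ is {\em regular} and that $t(x)$ is its {\em position}. The next lemma is standard.

\begin{lemma}\label{short}
Let $C$ be a shortest odd cycle of a triangle-free graph $G$. Then $C$ is a hole, and $d_C(c,c')=d_G(c,c')$ for all $c,c'\in V(C)$. Moreover, every $x\in N(C)$ is regular and satisfies $d_C(c,t(x))\leq d_G(c,x)+1$ for all $c\in V(C)$.
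\end{lemma}
\begin{proof}
A $(c,c')$-path shorter than both arcs between $c$ and $c'$ would form, with one of them, an odd closed walk shorter than $C$. This proves the first sentence. Any two neighbors of $x$ in $C$ are therefore at distance exactly two in $C$. An odd cycle has no three vertices pairwise at distance two, so $x$ is regular. Each neighbor $c'$ of $x$ in $C$ satisfies $d_C(c,c')\leq d_G(c,x)+1$. Since $|C|$ is odd, some such $c'$ is at least as far from $c$ in $C$ as $t(x)$ is.
\end{proof}

When $G\in\cO_\ell$, Lemma \ref{short} applies to every odd hole of $G$. We use this without further reference.

Two regular vertices $x,x'\in N(C)$ are {\em far} if $d_C(t(x),t(x'))\geq2$. A {\em link} of $C$ is an induced path $P$ whose ends $x,x'$ are far and with $P^*\cap N[C]=\emptyset$. Set
\[
\|P\|:=|P|+h(x)+h(x').
\]
Let $Q$ be an arc of $C$ between $t(x)$ and $t(x')$. We form a cycle $D(P,Q)$ from $P$ and $Q$ as follows. If $h(x)=1$, add the edge $xt(x)$. If $h(x)=0$, replace the end $t(x)$ of $Q$ by $x$. Then do the same for $x'$. The following is a girth-free form of the lemma on chordal paths in \cite{CZ}.

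\begin{lemma}\label{link}
With this notation, $D(P,Q)$ is a hole of length $\|P\|+|Q|$, and it is odd for exactly one of the two arcs $Q$. If $G\in\cO_\ell$, then $\|P\|$ equals the length of the arc between $t(x)$ and $t(x')$ that has the same parity as $\|P\|$.
\end{lemma}
\begin{proof}
Both arcs have length at least two. So $Q$ is induced, and a neighbor of $x$ or $x'$ in $C$ that is not next to it on $D(P,Q)$ is an internal vertex of the other arc. As $P^*\cap N[C]=\emptyset$, the cycle $D(P,Q)$ is induced. The two arcs have different parities. If $G\in\cO_\ell$ and $D(P,Q)$ is odd, then $\|P\|=|C|-|Q|$.
\end{proof}

The arc $Q$ for which $D(P,Q)$ is odd is the {\em base} of $P$. The next lemma is our main tool. Related parity computations for subdivisions of $K_4$ appear in \cite{Chen,CZ}.

\begin{lemma}\label{key}
Let $C$ be an odd hole of a graph $G\in\cO_\ell$, and let $F\subseteq V(G)-N[C]$ induce a connected graph. Let $x,x',y\in N(C)$ be distinct and pairwise non-adjacent. Assume that $x$ and $x'$ are far and have exactly one neighbor each in $F$, and that $y$ has a neighbor in $F$. Let $P$ be a link between $x$ and $x'$ with $P^*\subseteq F$, and let $Q$ be its base. Then $t(y)$ is not a vertex of $Q$ at distance at least two along $Q$ from both ends.
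\end{lemma}
\begin{proof}
Suppose that it is. Set $D:=D(P,Q)$. Let $R$ be a shortest path from $y$ to a vertex $z$ that has a neighbor in $P^*$, subject to $V(R)-\{y\}\subseteq F$. Then $R$ is induced and disjoint from $P$. The neighbors of $x$ and $x'$ in $F$ lie in $P^*$, so $z$ is the only vertex of $R$ with a neighbor in $P$, and it is adjacent to neither $x$ nor $x'$.

All neighbors of $y$ in $C$ lie in $Q^*\subseteq V(D)$. Since $y$ is regular with respect to the odd hole $D$, it has no neighbor in $P^*$. So $z\neq y$, and $t(y)$ and $h(y)$ are the same for $D$ as for $C$. The vertex $z$ is also regular with respect to $D$. Let $u$ be its position on $D$, and let $h(z)$ be taken with respect to $D$. All neighbors of $z$ in $D$ lie in $P^*$, so $u\in P^*$.

Thus $R$ is a link of $D$. One arc of $D$ between $t(y)$ and $u$ contains $x$, and the other contains $x'$. By Lemma \ref{link} and the symmetry between $x$ and $x'$, we may assume that
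\[
|R|+h(y)+h(z)=p+q,\quad\text{where } p:=|Q(t(y),t(x))| \text{ and } q:=h(x)+|P(x,u)|\geq1.
\]
Let $S$ be the path that follows $R$ from $y$ to $z$, moves to the neighbor of $z$ in $P$ closest to $x$, and follows $P$ to $x$. Then $S$ is a link of $C$, and $|S|=|R|+h(z)+|P(x,u)|$. Hence $\|S\|=p+2q$. But $C$ has an arc of length $p$ between $t(y)$ and $t(x)$, so Lemma \ref{link} gives $\|S\|=p$, a contradiction.
\end{proof}

Let $C$ be a hole of a connected rooted graph, and assume that the root $v$ is not in $N[C]$. A {\em foot} of a vertex $c\in V(C)$ is an ancestor of $c$ in $N[C]$ whose level is as small as possible. Every vertex of $C$ has a foot. No foot has an ancestor in $N[C]$, so all feet lie in $N(C)$. For each foot $x$, fix a descending path $R_x$ from $x$ to $v$. Then $x$ is the only vertex of $R_x$ in $N[C]$.

\begin{lemma}\label{feet}
Let $G$ be a connected rooted triangle-free graph. Let $C$ be a cycle of $G[a,a+w]$ that is a shortest odd cycle of $G[a-1,a+w]$, with $|C|>4w+5$. Then $v\notin N[C]$. If $x$ is a foot of $c\in V(C)$, then $x$ is regular, and
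\[
a-1\leq\rho(x)\leq a+w-1,\qquad d_G(c,x)\leq w+1,\qquad d_C(c,t(x))\leq w+2.
\]
\end{lemma}
\begin{proof}
Set $G':=G[a-1,a+w]$. If $v\in N[C]$, then $a\leq1$, so $G'$ has diameter at most $2w+2$. Lemma \ref{short} then gives $|C|\leq4w+5$. So $v\notin N[C]$. The bounds on $\rho(x)$ hold because $x$ has a neighbor in $C$ and is an ancestor of $c$. A descending path from $c$ to $x$ lies in $G'$ and has length at most $w+1$. The rest follows from Lemma \ref{short} applied to $G'$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{four}}\label{sec3}

Both theorems follow from the next one.

\begin{theorem}\label{levels}
Let $w\geq0$ and $\ell\geq\max\{3w+6,\,2w+8\}$ be integers, and let $G\in\cO_\ell$ be a connected rooted graph. Then $G[a,a+w]$ is bipartite for every integer $a$.
\end{theorem}
\begin{proof}
Suppose not, and let $C$ be an odd hole of $G[a,a+w]$. Set $n:=|C|=2\ell+1$. Then
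\[
n\geq6w+13\quad\text{and}\quad n\geq4w+17,
\]
and Lemma \ref{feet} applies to $C$. Let $T$ be the set of positions of feet. We will show that $T$ is too sparse to contain four pairwise non-adjacent vertices, and too dense not to.

For each pair $x,x'$ of far non-adjacent feet, we define a set $F_{xx'}$ as follows.
\begin{itemize}
\item[(i)] Assume that one of the two feet, say $x$, has a neighbor in $R_{x'}$. Since $x$ is not an ancestor of $x'$, such a neighbor has level $\rho(x)$ or $\rho(x)-1$. It is unique, as $G$ is triangle-free. Set $F_{xx'}:=V(R_{x'})-\{x'\}$.
\item[(ii)] Otherwise, set $F_{xx'}:=V(R_x\cup R_{x'})-\{x,x'\}$.
\end{itemize}
In both cases, $F_{xx'}$ induces a connected graph, contains $v$, is disjoint from $N[C]$, and contains exactly one neighbor of each of $x$ and $x'$. Let $P_{xx'}$ be an induced $(x,x')$-path with interior in $F_{xx'}$. It is a link of $C$; let $Q_{xx'}$ be its base. In case (i), the neighbor of $x$ in $R_{x'}$ has level at least $a-2$, so
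\[
|P_{xx'}|\leq 1+(a+w-1)-(a-2)=w+2. \tag{3.1}
\]

\begin{claim}\label{touch}
Let $x,x'$ be far non-adjacent feet. Let $y$ be a foot whose position lies on $Q_{xx'}$ at distance at least two along $Q_{xx'}$ from both ends. Then $x$ or $x'$ has a neighbor in $R_y$.
\end{claim}
\begin{proof}[Subproof.]
Otherwise $F:=F_{xx'}\cup(V(R_y)-\{y\})$ contradicts Lemma \ref{key}. Here $F$ induces a connected graph because both parts contain $v$.
\end{proof}

\begin{claim}\label{base}
If $x,x'$ are far non-adjacent feet, then $|Q_{xx'}|\leq2w+7$.
\end{claim}
\begin{proof}[Subproof.]
Suppose not. Let $c$ be a vertex of $Q_{xx'}$ at distance at least $w+4$ along $Q_{xx'}$ from both ends, and let $y$ be a foot of $c$. Since $d_C(c,t(y))\leq w+2$, we can apply \ref{touch}. By symmetry, we may assume that $x$ has a neighbor $z$ in $R_y$. Then $z$ is an ancestor of $c$ and $\rho(z)\geq a-2$, so $d_G(c,x)\leq w+3$. On the other hand, $c$ and $x$ are at distance at least $w+4$ in the odd hole $D(P_{xx'},Q_{xx'})$. This contradicts Lemma \ref{short}.
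\end{proof}

\begin{claim}\label{nonadj}
Far feet are non-adjacent.
\end{claim}
\begin{proof}[Subproof.]
If $x,x'$ are far and adjacent, then the edge $xx'$ is a link. By Lemma \ref{link}, some arc between their positions has length $1+h(x)+h(x')$, and this length is $2$ or $3$. In particular, two feet whose positions are at distance at least four in $C$ are non-adjacent.

Suppose that such $x,x'$ exist. We may assume that $h(x)=1$ and that $C=c_0c_1\ldots c_{n-1}c_0$, where $t(x)=c_0$ and $t(x')=c_{2+h(x')}$. For either value of $h(x')$, the vertex $x'$ is adjacent to $c_3$. So $d_G(x,c_3)\leq2$.

Let $y$ be a foot of $c_{w+6}$. Then $t(y)=c_j$ with $4\leq j\leq2w+8$, and $n-j\geq2w+9$. So $x$ and $y$ are far and non-adjacent, and \ref{base} gives $Q_{xy}=c_0c_1\ldots c_j$. The odd hole $D(P_{xy},Q_{xy})$ contains the path $xc_0c_1c_2c_3$, so $x$ and $c_3$ are at distance four in it. This contradicts Lemma \ref{short}.
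\end{proof}

\begin{claim}\label{sparse}
$T$ does not contain four pairwise non-adjacent vertices.
\end{claim}
\begin{proof}[Subproof.]
Suppose that $x_1,x_2,x_3,x_4$ are pairwise far feet whose positions appear on $C$ in this order. They are pairwise non-adjacent by \ref{nonadj}. By symmetry, we may assume that $Q_{x_1x_3}$ contains $t(x_2)$. By \ref{touch} and symmetry, we may further assume that $x_1$ has a neighbor in $R_{x_2}$. Then $\|P_{x_1x_2}\|\leq w+4$ by (3.1). Hence $|Q_{x_1x_2}|\geq n-w-4>2w+7$, contrary to \ref{base}.
\end{proof}

\begin{claim}\label{dense}
Every component of $C-T$ has at most $2w+2$ vertices.
\end{claim}
\begin{proof}[Subproof.]
Every vertex of $C$ is within distance $w+2$ of $T$, so each component of $C-T$ has at most $2w+4$ vertices. Suppose that one has at least $2w+3$ vertices. It is then the interior of an arc $Q$ with ends in $T$ and with $2w+4\leq|Q|\leq2w+5$. Let $c$ be a vertex of $Q$ at distance at least $w+2$ from both ends, and let $x$ be a foot of $c$. Since $d_C(c,t(x))\leq w+2$, the position $t(x)$ is an end of $Q$. Let $x'$ be a foot whose position is the other end.

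The feet $x,x'$ are far, and hence non-adjacent by \ref{nonadj}. As $n-|Q|>2w+7$, we have $Q_{xx'}=Q$ by \ref{base}. So $c$ and $x$ are at distance at least $w+2$ in the odd hole $D(P_{xx'},Q)$. Since $d_G(c,x)\leq w+1$, this contradicts Lemma \ref{short}.
\end{proof}

By \ref{sparse}, we have $T\neq V(C)$, so $C[T]$ is a disjoint union of paths. By \ref{sparse} again, there are at most three of these paths, and $|T|\leq6$. Thus $C-T$ has at most three components, and \ref{dense} gives
\[
n\leq6+3(2w+2)=6w+12,
\]
a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{four}]
We may assume that the graph is connected, and we choose any root. If $r\geq1$ and $\ell\geq6r+6$, then also $\ell\geq4r+8$. So Theorem \ref{levels} applies with $w=2r$, and Lemma \ref{color} gives Theorem \ref{main}. If $\ell\geq8$, then every level induces a bipartite graph by Theorem \ref{levels} with $w=0$. Using two colors on the even levels and two other colors on the odd levels gives Theorem \ref{four}.
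\end{proof}

Two examples show how far these results can be improved. For an odd integer $p\geq3$, let $H_p$ be obtained from $K_4$ by replacing each edge by a path of length $p$. It has four cycles of length $3p$, three cycles of length $4p$, and no others. So $H_p\in\cG_\ell$, where $2\ell+1=3p$.

First, $H_p$ has no homomorphism to $C_{2p+1}$, so Theorem \ref{main} is sharp up to a factor of about four. (Odd $K_4$-subdivisions are classical obstructions to such homomorphisms; see Gerards \cite{Ger}.) Under a homomorphism, each oriented cycle winds around $C_{2p+1}$ a number of times that has the same parity as its length. Since $4p<2(2p+1)$, the three even cycles have winding number zero. Suitably oriented, they add up to twice an odd cycle. That odd cycle then has winding number zero, which is impossible.

Second, Theorem \ref{levels} fails for $w\geq1$ and $\ell=3w+4$. Take $p=2w+3$ and root $H_p$ at a vertex of degree three. Let $C$ be the odd cycle avoiding the root. For each of the three vertices $u$ of degree three on $C$, add a new vertex $u'$ adjacent to the two neighbors of $u$ in $C$. An odd hole through $u'$ avoids $u$, and replacing each such $u'$ by $u$ gives an odd cycle of $H_p$. So the new graph is in $\cO_\ell$. Its odd hole through the three new vertices uses only the levels $2w+4,\ldots,3w+4$. In particular, three consecutive levels need not be bipartite when $\ell=10$, so the remaining cases of Conjecture \ref{conj1} need a further idea.

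\section{Proof of Theorem \ref{several}}

By Lemma \ref{color}, it suffices to prove the following and take $w=2r$.

\begin{theorem}\label{levels2}
Let $k\geq1$ and $w\geq0$ be integers. Let $G$ be a connected rooted graph with odd girth at least $100k^2(2k+w)$ whose odd holes have at most $k$ different lengths. Then $G[b-w,b]$ is bipartite for every integer $b$.
\end{theorem}
\begin{proof}
Suppose that $G[b-w,b]$ is not bipartite. Let $\Lambda$ be the set of lengths of odd holes of $G$. The odd girths of the graphs $G[b-w-j,b]$, for $j=0,1,\ldots,k$, form a non-increasing sequence in $\Lambda$. So two consecutive terms are equal. Hence there are an integer $W\leq w+k-1$ and a cycle $C$ of $G[a,b]$, where $a:=b-W$, such that $C$ is a shortest odd cycle of $G[a-1,b]$. Lemma \ref{feet} applies to $C$, with $W$ in place of $w$. As $|C|>2W+6$, some two feet are far.

Say that two vertices {\em touch} if they are equal or adjacent. For far feet $x,y$, let $\mu(x,y)$ be the maximum of $\min\{\rho(p),\rho(q)\}$ over all touching pairs $p\in V(R_x)$, $q\in V(R_y)$. Let $S_{xy}$ be a shortest $(x,y)$-path in $G[V(R_x\cup R_y)]$. It is a link of $C$, and it contains a vertex of level at most $\mu(x,y)$. All feet have levels between $a-1$ and $a-1+W$, so
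\[
0\leq|S_{xy}|-2(a-1-\mu(x,y))\leq2W+1. \tag{4.1}
\]
Choose far feet $x,x'$ with $\mu(x,x')$ as small as possible. Let $\Sigma$ consist of the members of $\Lambda$ and of all numbers $\lambda-\lambda'+|Q_0|$, where $\lambda,\lambda'\in\Lambda$ and $Q_0$ is an arc between $t(x)$ and $t(x')$. Then $|\Sigma|\leq3k^2$.

\begin{claim}\label{near}
Let $y$ be a foot that is far from both $x$ and $x'$. Then some arc from $t(y)$ to $t(x)$ or $t(x')$ has length within $2W+4$ of a member of $\Sigma$.
\end{claim}
\begin{proof}[Subproof.]
Assume first that $y$ has a neighbor in $R_z$ for some $z\in\{x,x'\}$. Then $|S_{zy}|\leq W+2$. By Lemma \ref{link}, the base of $S_{zy}$ has length $\lambda-\|S_{zy}\|$ for some $\lambda\in\Lambda$, and the claim holds. So we may assume that $y$ has no neighbor in $R_x\cup R_{x'}$.

By symmetry, we may assume that $\mu:=\mu(x',y)\leq\mu(x,y)$. Let $P$ be a shortest $(x,x')$-path in $G[V(R_x\cup R_{x'}\cup R_y)-\{y\}]$. It is a link of $C$. By the choice of $x,x'$, we have $\mu(x,x')\leq\mu$. So among vertices of level greater than $\mu$, no vertex of $R_{x'}$ touches a vertex of $R_x\cup R_y$. Thus $P$ contains a vertex of level at most $\mu$, and $|P|\geq2(a-1-\mu)$.

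For an upper bound, take touching vertices $p\in V(R_x)$ and $q\in V(R_y)$ that attain $\mu(x,y)$, and touching vertices $q'\in V(R_y)$ and $p'\in V(R_{x'})$ that attain $\mu$. Neither $q$ nor $q'$ equals $y$. All four vertices have level at least $\mu$, and we have $\rho(q)\leq\rho(p)+1$ and $\rho(q')\leq\mu+1$. Hence $|R_x(x,p)|+|R_y(q,q')|\leq\rho(x)-\mu+1$. The walk along $R_x(x,p)$, $R_y(q,q')$ and $R_{x'}(p',x')$ now shows that
\[
|P|\leq\rho(x)+\rho(x')-2\mu+3\leq2(a-1-\mu)+2W+3.
\]
Comparing with (4.1), we see that $\|P\|$ and $\|S_{x'y}\|$ differ by at most $2W+4$. Let $Q_0$ and $Q$ be the bases of $P$ and $S_{x'y}$. By Lemma \ref{link}, both $\lambda':=\|P\|+|Q_0|$ and $\lambda:=\|S_{x'y}\|+|Q|$ belong to $\Lambda$. So $|Q|$ is within $2W+4$ of $\lambda-\lambda'+|Q_0|\in\Sigma$.
\end{proof}

Mark $t(x)$, $t(x')$, and every vertex reached from one of them by taking $\sigma$ steps around $C$ in either direction, for some $\sigma\in\Sigma$. At most $12k^2+2\leq14k^2$ vertices are marked. By \ref{near}, the position of every foot is within distance $2W+4$ in $C$ of a marked vertex. By Lemma \ref{feet}, every vertex of $C$ is then within distance $3W+6$ of a marked vertex. Therefore
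\[
|C|\leq14k^2(6W+13)\leq14k^2(6k+6w+7)<100k^2(2k+w),
\]
a contradiction.
\end{proof}

\end{document}
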